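\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Ff{\mathbb{F}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\qa{\mathsf{a}}
\def\one{\mathbf{1}}
\def\GL{{\rm GL}}
\def\Mat{{\rm Mat}}
\def\Gal{{\rm Gal}}
\def\diag{{\rm diag}}
\def\ord{{\rm ord}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{center}
{\LARGE\bf Hauptmoduln for triangle groups:\\[4pt] Integrality at every vertex and every prime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We decide whether the Hauptmodul $J$ of a hyperbolic triangle group is $p$-integral, for every such group, every vertex and every prime $p$. At a cusp $J$ is expanded in $q$. At an elliptic vertex the role of $\log q$ is played by a Lubin--Tate logarithm or a Gross--Hopkins period map. The answer is Takeuchi's arithmeticity criterion restricted to the decomposition group of $p$. This removes both the cusp and the bound on $p$ from a theorem of Movasati and Shokri, and it characterizes all $85$ arithmetic triangle groups by integrality.
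\end{abstract}

\section{Introduction}
Since Schwarz it has been known that the Hauptmodul of a triangle group is obtained by inverting a quotient of two hypergeometric functions. Its expansion at each vertex, suitably scaled, therefore has rational coefficients, see \cite{Wo,Har,DGMS}. For the cusp of a group of type $(m_1,m_2,\infty)$, Movasati and Shokri \cite{MS} found the primes $p>2m_1m_2$ which occur in the denominators. They left open the small primes, and also the groups without cusp, which include $76$ of the $85$ arithmetic triangle groups. Here we treat both.

Let $\Gamma$ be the triangle group of type $(m_1,m_2,m_3)$, where $2\le m_i\le\infty$ and $\sum 1/m_i<1$. Let $J$ be the Hauptmodul with values $1,0,\infty$ at the three vertices. We expand at the third vertex and write $m=m_3$. The $m_i$ are not ordered, so this vertex is arbitrary. Put
\begin{equation}\label{abc}
a=\frac12\Big(1-\frac1{m_1}+\frac1{m_2}-\frac1{m_3}\Big),\qquad b=a-\frac1{m_2},\qquad c=1-\frac1{m_3},
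\end{equation}
and let $N$ be the least common denominator of $a,b,c$. It is divisible by each finite $m_i$ and divides twice their least common multiple. With $z=1/J$ and $\theta=z\frac d{dz}$, the uniformizing operator is
$$
L_0=\theta(\theta+c-1)-z(\theta+a)(\theta+b).
$$
One solution is $F={}_2F_1(a,b;c|z)$. If $m=\infty$, a second one is $Fw$, where $w=\log z+D$ and $D\in z\Q[[z]]$. In this case we put $t=z$ and define $q$ by $w=\log q$. If $m<\infty$, we put $t=z^{1/m}$, and a second solution is $Fw$ with
$$
w=t\,\frac{{}_2F_1(a+\frac1m,b+\frac1m;1+\frac1m|z)}{{}_2F_1(a,b;c|z)}\in t\,\Q[[t^m]].
$$
Up to a constant factor, this is the coordinate of the disc model centered at the vertex.

At an elliptic vertex, as at a cusp, $w$ behaves like a logarithm: for $p\nmid m$ the expansion of $t$ in $w$ never has coefficients in $\Z_p$ (see \S\ref{pfadd}). The substitutes for $\log q$ are known from the deformation theory of formal groups. Take a power $Q>1$ of $p$, an element $\varpi\in p\Z_p^\times$, and
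\begin{equation}\label{C}
C=\mat 100\varpi\quad\text{or}\quad C=\mat 0\varpi10 .
\end{equation}
Multiplying from left to right, define
$$
E(s)=\prod_{n\ge0}C^n\mat 1{s^{Q^n}}01C^{-n},\qquad \ell(s)=\frac{E_{12}(s)}{E_{11}(s)}.
$$
For diagonal $C$ this is the Lubin--Tate logarithm $\sum s^{Q^n}/\varpi^n$. For antidiagonal $C$ it is the height two period map of Gross and Hopkins \cite{GH}. We define $q=t+\cdots$ by $w=\ell(q)$.

We say that $J$ is {\it $p$-integral} if the expansion of $t$ in $q$ has coefficients in $\Z_p$, for some choice of $(Q,C)$ when $m<\infty$. Equivalently, $q\in\Z_p[[t]]$. If $m=\infty$ or $p\nmid m$, this just says that the $q$-expansion of $J$ has coefficients in $\Z_p$.

Put $c_i=\cos(\pi/m_i)$ and
$$
K=\Q(c_1^2,\,c_2^2,\,c_3^2,\,c_1c_2c_3),\qquad \Delta=c_1^2+c_2^2+c_3^2+2c_1c_2c_3-1>0 .
$$
The field $K$ lies in $\Q(e^{2\pi i/N})$. For $p\nmid N$ let $\sigma_p\in\Gal(K/\Q)$ be the Frobenius element and $f$ its order.

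\begin{theo}\label{main}
Let $\Gamma$ be any hyperbolic triangle group and $p$ any prime. Then $J$ is $p$-integral if and only if $p\nmid N$ and
\begin{equation}\label{star}
\sigma_p^{\,k}(\Delta)<0\qquad\text{for }0<k<f .
\end{equation}
In particular the answer is the same at the three vertices. At an elliptic vertex, $Q$ is necessarily $p^f$.
\end{theo}

For instance, for the cocompact non-arithmetic type $(2,3,13)$, the function $J$ is $p$-integral exactly when $p\ne3,13$ and $p\not\equiv\pm2,\pm6\pmod{13}$. These primes have density $2/3$, while those which split in $K$ have density $1/6$.

\begin{coro}\label{cusp}
For the type $(m_1,m_2,\infty)$ with $m_1,m_2$ finite, $J$ is $p$-integral if and only if $p$ is odd and, with independent signs,
\begin{equation}\label{cong}
p\equiv\pm1\ ({\rm mod}\ 2m_i),\ i=1,2,\qquad\text{or}\qquad p\equiv m_i\pm1\ ({\rm mod}\ 2m_i),\ i=1,2 .
\end{equation}
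For $(n,\infty,\infty)$ with $n$ finite, the condition is $p\equiv\pm1\pmod{2n}$ or $(n,p)=(3,2)$.
\end{coro}

For $p>2m_1m_2$, respectively $p>2n$, this is the main theorem of \cite{MS}, where the extension to $p\nmid 2m_1m_2$ is conjectured. For Hecke groups the conjecture goes back to Leo \cite{Leo}.

\begin{coro}\label{arith}
The function $J$ is $p$-integral for all but finitely many $p$ if and only if $\Gamma$ is one of the $85$ arithmetic triangle groups.
\end{coro}

The nine groups with a cusp were obtained in \cite{MS}, where the reason for the agreement with Takeuchi's list \cite{Ta} was left as a question. Theorem \ref{main} gives the reason: integrality at $p$ is the part of Takeuchi's criterion which concerns the powers of $\sigma_p$.

At an elliptic vertex there is also a statement about a single series with rational coefficients, in which $Q$ and $C$ do not appear. Let
$$
\F(t_1,t_2)=w^{-1}\big(w(t_1)+w(t_2)\big)\in\Q[[t_1,t_2]]
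$$
be the addition law of the function $J^{-1/m}$.

\begin{theo}\label{add}
Let $3\le m<\infty$ and $p\nmid m$. The prime $p$ occurs in no denominator of $\F$ if and only if $p\nmid N$, condition \eqref{star} holds, and $p^f\equiv1\pmod m$. The formal group $\F$ then has height $f$ at $p$.
\end{theo}

In \cite{MS} the variable $q$ is multiplied by $\kappa=-2m_1^2m_2^2$, and only bounded denominators are required. The answer with these conventions is the following.

\begin{theo}\label{scaled}
Let $m_1,m_2$ be finite and $m_3=\infty$. The coefficients of $J(\kappa q)$ are $p$-adically bounded exactly in the following cases:
\begin{itemize}
\item[(i)] $p$ is odd and satisfies \eqref{cong};
\item[(ii)] $p$ is odd and divides both $m_1$ and $m_2$;
\item[(iii)] $p=2$, and $m_1,m_2$ are even and congruent modulo $4$.
\end{itemize}
In these cases $\kappa J(\kappa q)$ has coefficients in $\Z_p$.
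\end{theo}

At a cusp the `if' part of Theorem \ref{main} follows from a congruence of Dwork \cite{Dw73}, as observed in \cite{MS}; see \cite{DRR} for extensions to higher order and to bad primes. For arithmetic groups the `if' part is what the theory of Shimura curves leads one to expect. The link between Schwarzian equations and liftings of Frobenius is due to Ihara \cite{Ih}, and Lubin--Tate coordinates on hyperbolic curves occur in Mochizuki's theory \cite{Mo}; see \cite{An} for $p$-adic period maps. The denominators of $F$ itself are studied in \cite{Ch,FGM}. Formal groups whose logarithm is built from a single hypergeometric series, not from a quotient, are studied in \cite{Ho72,Vl}.

In \S\ref{dwork} we construct an integral form of Dwork's Frobenius structure and show that it is essentially unique. The theorems and corollaries are proved in \S\ref{proofs}.

\section{Dwork method}\label{dwork}
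In \S\S\ref{map}--\ref{gauss} we assume $p\nmid N$. A bar denotes reduction modulo $p$.

\subsection{Dwork map on quadruples}\label{map}
By a {\it quadruple} we mean any $\qa=(a,b;c,d)\in(\frac1N\Z)^4$ such that none of the four differences $c-a$, $c-b$, $d-a$, $d-b$ is an integer. Its {\it angles} are
$$
\alpha=c+d-a-b-1,\qquad \beta=a-b,\qquad\gamma=d-c .
$$
The four differences are the numbers $u=\frac12(1+\alpha\pm\beta\pm\gamma)$. We call $\qa$ {\it reduced} if they all lie in $(0,1)$, that is, if $|\alpha|+|\beta|+|\gamma|<1$. As in \cite{BH}, we call $\qa$ {\it interlaced} if its entries are distinct in $\R/\Z$ and each of the two arcs between $a$ and $b$ contains one of $c,d$. A class modulo $\Z^4$ contains a reduced quadruple if and only if it is not interlaced, and this happens if and only if $\prod_u\sin\pi u>0$. The class then determines the angles of the reduced quadruple.

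Let $\qa_0=(a,b;c,1)$ be given by \eqref{abc}. It is reduced, with angles $1/m_1,1/m_2,1/m_3$. Given $\qa_j$, let $Q_j>1$ be the least power of $p$ such that the class $Q_j^{-1}\qa_j\in(\frac1N\Z/\Z)^4$ is not interlaced, and let $\qa_{j+1}$ be a reduced quadruple in this class. The angles $(\alpha_j,\beta_j,\gamma_j)$ form a purely periodic sequence. The number $m_1\alpha_j$ is an integer prime to $m_1$ if $m_1<\infty$, and $\alpha_j=0$ otherwise. The same holds for $\beta_j$ with $m_2$, and for $\gamma_j$ with $m_3$.

If $m=\infty$, then $Q_j=p$ and we take $c_j=d_j=1$; thus $a_j\mapsto a_{j+1}$ is the usual Dwork map. The involution $a\mapsto c+d-1-a$ of the set of quadruples exchanges $\alpha$ and $\beta$, and it is linear modulo $\Z^4$. Hence exchanging $m_1$ and $m_2$ exchanges $\alpha_j$ and $\beta_j$ and preserves $Q_j$.

\begin{lemm}\label{angles}
Condition \eqref{star} holds if and only if $(|\alpha_1|,|\beta_1|,|\gamma_1|)=(\alpha_0,\beta_0,\gamma_0)$. In that case $Q_0=p^f$.
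\end{lemm}
\begin{proof}
Attach to a quadruple the four numbers
$$
\cos^2\pi\alpha,\quad\cos^2\pi\beta,\quad\cos^2\pi\gamma,\quad
\cos\pi\alpha\cos\pi\beta\cos\pi\gamma=-\tfrac14\sum_u\cos2\pi u .
$$
They are Laurent polynomials over $\Q$ in $e^{2\pi ia},\dots,e^{2\pi id}$. For $\qa_0$ they generate $K$, and for $p^{-k}\qa_0$ they are the images of these generators under $\sigma_p^{-k}$. We have the identity
$$
\cos^2\pi\alpha+\cos^2\pi\beta+\cos^2\pi\gamma+2\cos\pi\alpha\cos\pi\beta\cos\pi\gamma-1=4\prod_u\sin\pi u .
$$
So $Q_0=p^k$, where $k\ge1$ is least with $\sigma_p^{-k}(\Delta)>0$. Condition \eqref{star} says that $\sigma_p^{-k}=1$, that is, that $\qa_1$ and $\qa_0$ have the same four numbers. This is so if their angles agree up to sign.

Conversely, if the four numbers agree, then $|\alpha_1|\in\{\alpha_0,1-\alpha_0\}$, and similarly for $\beta_1,\gamma_1$. At most one of $|\alpha_1|,|\beta_1|,|\gamma_1|$ is $\ge\frac12$. If one exceeded $\frac12$, the product of the cosines would be negative, whereas $c_1c_2c_3\ge0$. Hence the angles agree up to sign.
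\end{proof}

\begin{lemm}\label{digits}
Let $(n_j)$ be a purely periodic sequence of integers with $n_0=1$, such that $|Qn_{j+1}-n_j|$ is independent of $j$. If $Q\ge4$, all $|n_j|$ equal $1$. If $Q=3$, they all equal $1$ or $2$.
\end{lemm}
\begin{proof}
Reduction modulo $Q$ gives $n_j\equiv\pm1$. Let $n=\max|n_j|$. Comparing an index with $|n_{j+1}|=n$ and one with $n_{j+1}=1$, we get $(Q-1)n\le Q+n$. Thus $n\le Q/(Q-2)$, and both claims follow.
\end{proof}

\subsection{Frobenius maps}\label{frob}
Put $x=z^{1/N}$, $\O=\Z_p[[x]][1/x]$ and $\Pi=\diag(1,p)$. We consider operators $L=\theta^2+P\theta+R$ with $P,R\in\O$ which have a two-dimensional space of solutions $V(L)\subset\Q_p((x))[\log z]$, with a basis whose Wronskian $W=y_1\theta y_2-y_2\theta y_1$ is a unit of $\O$. We write $\vec y$ for the column $(y,\theta y)$. For a power $Q\ge1$ of $p$, let $\phi=\phi_Q$ be the substitution $x\mapsto x^Q$, $\log z\mapsto Q\log z$.

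Given $Q$, a linear bijection $T:V(L')\to V(L)$ has a unique matrix $\Phi$ such that $\overrightarrow{Ty}=\Phi\,\vec y^{\,\phi}$ for all $y$. Denote its first row by $(A,pB)$. Differentiating $Ty=Ay^\phi+pB(\theta y)^\phi$ we find
\begin{equation}\label{rows}
\Phi=\mat{A}{pB}{\theta A-pQB\,R'^\phi}{QA+p\,\theta B-pQB\,P'^\phi}.
\end{equation}
We call $T$ a {\it Frobenius map of degree $Q$} if $Q>1$ and $\Phi\in\GL_2(\O)\Pi$. We call it an {\it equivalence} if $Q=1$, $\Phi\in\GL_2(\O)$ and $B\in\O$. Multiplication by a unit of $\O$ is an equivalence, and so are inverses and composites of equivalences. Composing a Frobenius map with an equivalence, on either side, gives a Frobenius map.

The {\it Hasse invariant} of a Frobenius map is
$$
H(T)=\bar A^2\,\overline{W'}^{\,Q}/\,\overline W\in\Ff_p((x)),
$$
taken up to a nonzero constant factor. For an equivalence, \eqref{rows} shows that $\bar A^2=\overline{\det\Phi}$ is a constant times $\overline W/\overline{W'}$. Therefore composition with equivalences does not change $H(T)$.

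Here is a simple example. Suppose that $V(L)$ has a basis $1,v$ and $V(L')$ a basis $1,v'$, where $\theta v,\theta v'\in\O^\times$ and $pv-v'^\phi\in p\O$, with $Q>1$. Then $1\mapsto1$, $v'\mapsto pv$ is a Frobenius map, with
\begin{equation}\label{example}
\Phi=\mat1{(pv-v'^\phi)/(\theta v')^\phi}0{p\,\theta v/(\theta v')^\phi},\qquad H=\overline{\theta v'}^{\,Q}/\,\overline{\theta v}.
\end{equation}

The next lemma, a form of Frobenius descent, says that a Frobenius map is determined by its target.

\begin{lemm}\label{descent}
If $T':V(L')\to V(L)$ and $T'':V(L'')\to V(L)$ are Frobenius maps, then they have the same degree and $T'^{-1}T''$ is an equivalence. In particular $H(T')=H(T'')$.
\end{lemm}
\begin{proof}
We may assume that the degrees satisfy $Q'\le Q''$. Let $X$ be the matrix of $T'^{-1}T''$ with respect to $Q=Q''/Q'$. Then $\Phi''=\Phi'X^{\phi_{Q'}}$. So $\Pi X^{\phi_{Q'}}\Pi^{-1}$, and with it $\Pi X\Pi^{-1}$, lies in $\GL_2(\O)$. Thus $\det X$ is a unit and the first row of $X$ is $(A,pB)$ with $A,B\in\O$. By \eqref{rows} all entries of $X$ are in $\O$. If $Q>1$, then \eqref{rows} also shows that $p$ divides the second column, which is impossible.
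\end{proof}

A {\it chain} is a sequence of Frobenius maps $T_j:V(L_{j+1})\to V(L_j)$, $j\ge0$.

\begin{coro}\label{chains}
Let $(L_j,T_j)$ and $(\tilde L_j,\tilde T_j)$ be chains, and let $X_0:V(\tilde L_0)\to V(L_0)$ be an equivalence. Then there are equivalences $X_j:V(\tilde L_j)\to V(L_j)$ with $X_j\tilde T_j=T_jX_{j+1}$. The maps $T_j$ and $\tilde T_j$ have the same degree and Hasse invariant.
\end{coro}
\begin{proof}
Apply Lemma \ref{descent} inductively to $T_j$ and $X_j\tilde T_j$.
\end{proof}

\subsection{Gauss hypergeometric equation}\label{gauss}
To a reduced quadruple we attach
$$
L_\qa=(\theta+c-1)(\theta+d-1)-z(\theta+a)(\theta+b).
$$
After division by $1-z$ this is an operator as in \S\ref{frob}, with $W=z^{2-c-d}(1-z)^{c+d-a-b-2}$. The existence of a Frobenius structure on such operators is due to Dwork \cite{Dw82}. We need a precise integral form, valid also for $p=2$, and we prove it directly. The degree of a rational function will mean its order of pole at $z=\infty$.

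\begin{prop}\label{exist}
Let $\qa,\qa'$ be reduced, $Q=p^k>1$ and $Q\qa'\equiv\qa\pmod{\Z^4}$. Assume that $p^l\qa'$ is interlaced for $0<l<k$. Then there is a Frobenius map $T:V(L_{\qa'})\to V(L_\qa)$ of degree $Q$ with the following properties.
\begin{itemize}
\item[(a)] $H(T)$ and $\bar B/\bar A$ are rational functions of $z$, and
$$
\deg H(T)=-|Q\beta'-\beta|,\qquad\ord_{z=0}H(T)=|Q\gamma'-\gamma|,\qquad\deg(\bar B/\bar A)<Q .
$$
\item[(b)] $T$ sends solutions in $z^\nu\Q_p((z))$ into $z^{Q\nu}\Q_p((z))$.
\item[(c)] If $c=d$, then $Q=p$. In bases of the form $y$, $y\log z+\cdots$, where $y$ has leading coefficient $1$, the map $T$ is triangular with diagonal $\lambda,p\lambda$ for some $\lambda\in\Z_p^\times$.
\end{itemize}
\end{prop}
\begin{proof}
For each letter $e$ among $a,b,c,d$ put $r_e=Qe'-e\in\Z$. As both quadruples are reduced, $r_c-r_a=Q(c'-a')-(c-a)$ lies in $(-1,Q)$, and so do the three similar differences. Exchanging $a,b$ or $c,d$ in both quadruples, we may assume
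\begin{equation}\label{order}
r_a\le r_b\le r_c\le r_d<r_a+Q .
\end{equation}
Let $\A\subset\Z_p[[\nu]]$ be the ring of series whose coefficients tend to $0$, and put
$$
\rho_r(\nu)=\frac{(Q\nu+r+a)(Q\nu+r+b)}{(Q\nu+r+c)(Q\nu+r+d)},\qquad
\rho(\nu)=\frac{(\nu+a')(\nu+b')}{(\nu+c')(\nu+d')}.
$$
Note that $Q\nu+r+e=Q(\nu+e')+r-r_e$. If $r\not\equiv r_e\pmod Q$, this is $r-r_e$ times an element of $1+p\A$.

\medskip
{\it 1. The coefficients.} Let $\mu_1,\mu_2\in\Q_p\setminus\Z_p$ with $\mu_1-\mu_2\in\Z_p$. The series
$$
\sum_{i\ge0}\binom{\mu_1-\mu_2}{i}\frac{\nu(\nu-1)\cdots(\nu-i+1)}{(\mu_2)_i}
$$
lies in $1+p\A$, because $\ord_p(\mu_2)_i\le-i$. By the Chu--Vandermonde formula its value at an integer $n\ge0$ is $(\mu_1)_n/(\mu_2)_n$. A nonzero element of $\A$ has finitely many zeros in $\Z_p$, so the shift $\nu\mapsto\nu+1$ multiplies this series by $(\nu+\mu_1)/(\nu+\mu_2)$.

In the product of the $\rho_r$ over $r_a\le r<r_a+Q$, the four factors with $r=r_e$ give $\rho$. We pair the other factors of the numerator with those of the denominator, according to the class of $r-r_e$ modulo $Q$. This gives $\psi\in1+p\A$ such that the product is $\rho(\nu)\psi(\nu+1)/\psi(\nu)$. Define $g_r$ in the fraction field of $\A$, for all $r\in\Z$, by
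$$
g_{r_a}=\psi,\qquad g_{r+1}=\rho_rg_r .
$$
Since $\rho_{r+Q}(\nu)=\rho_r(\nu+1)$, we have for all $r$
\begin{equation}\label{shift}
g_{r+Q}(\nu)=\rho(\nu)\,g_r(\nu+1).
\end{equation}

{\it 2. Their valuations.} Put $r_0=r_c+1-Q$ and $\I=\{r_0,\dots,r_c\}$. This set contains $r_a$ and $r_d+1-Q$. Write $[\,\cdot\,]$ for the truth value of a statement. For $r\in\I$,
\begin{equation}\label{gr}
g_r\in p^{\chi(r)}\,(\nu+a')^{[r>r_a]}\,(\nu+b')^{[r>r_b]}\,(\nu+d'-1)^{[r\le r_d-Q]}\;\Z_p^\times(1+p\A).
\end{equation}
Here $\chi=\chi_1+\dots+\chi_k$, where $\chi_l$ is the function of period $p^l$ defined by $\chi_l(r_a)=0$ and
$$
\chi_l(r+1)-\chi_l(r)=[r\equiv r_a]+[r\equiv r_b]-[r\equiv r_c]-[r\equiv r_d],
$$
with congruences modulo $p^l$. On $\I$, the value $\chi_k(r)$ is the number of linear factors in \eqref{gr}.

For $l<k$ we use step functions in the manner of Christol \cite{Ch}. Choose a real $\omega$ with $a,b,c,d\in(\omega,\omega+1)$. Then $Qe'=r_e+e\in(r_e+\omega,r_e+\omega+1)$. So $\chi_l(r)$ is the value at $r+\omega$ of a step function on $\R$ which goes up by $1$ at $Qa'+p^l\Z$ and $Qb'+p^l\Z$, and down by $1$ at $Qc'+p^l\Z$ and $Qd'+p^l\Z$. Since $p^{k-l}\qa'$ is interlaced, upward and downward steps alternate. Since $a,b<c,d$, in each interval $(r+\omega,r+\omega+1)$ the upward steps precede the downward ones. Thus the first step after $r_a+\omega$ is upward, while the last steps before $r_c+1+\omega$ and before $r_d+1+\omega$ are downward. We conclude that
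$$
\chi_l\ge0,\qquad\chi_l(r_c+1)=\chi_l(r_d+1)=0\qquad(l<k).
$$
Moreover, no such interval contains two downward steps. Taking $l=1$ we get
\begin{equation}\label{cd}
r_c\not\equiv r_d\pmod p\qquad\text{if }k>1 .
\end{equation}
It follows that for $r\in\I$ the series $g_r$ lies in $\A$ and is constant modulo $p$. This constant vanishes unless $r_d-Q<r\le r_a$, and it is nonzero for $r=r_d+1-Q$ and for $r=r_a$. Also $\chi(r_0)=[r_c<r_d]$.

\medskip
{\it 3. The map.} Define
$$
Ty=\sum_{r\in\I}z^r\,\big(g_r(\theta)y\big)^\phi,
$$
where $g_r(\theta)y$ converges coefficientwise. Property (b) is clear. Put $h_r=(Q\nu+r+c-1)(Q\nu+r+d-1)g_r$. Then $h_{r+1}=(Q\nu+r+a)(Q\nu+r+b)g_r$, so the sum telescopes:
$$
L_\qa Tz^\nu=h_{r_0}(\nu)\,z^{Q\nu+r_0}-h_{r_0+Q}(\nu)\,z^{Q(\nu+1)+r_0}.
$$
We have $h_{r_0}=(\nu+c'-1)(\nu+d'-1)h$ with $h\in\A$. Indeed $Q\nu+r_0+c-1=Q(\nu+c'-1)$, and $\nu+d'-1$ divides $g_{r_0}$ if $r_c<r_d$, and divides $Q\nu+r_0+d-1$ if $r_c=r_d$. By \eqref{shift}, $h_{r_0+Q}=(\nu+a')(\nu+b')h(\nu+1)$. Hence
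$$
L_\qa Ty=z^{r_0}\big(h(\theta)L_{\qa'}y\big)^\phi
$$
for $y=z^\nu$, and, on differentiating in $\nu$, for $y=z^\nu\log z$. So $T$ maps $V(L_{\qa'})$ to $V(L_\qa)$.

The ring $\Z_p[1/(1-z)]$ is stable under $\theta$ and contains $P'$ and $R'$. So on $V(L_{\qa'})$ each $\theta^iy$ is a combination of $y$ and $\theta y$ over this ring. By Step 2 we obtain $Ty=Ay^\phi+pB(\theta y)^\phi$ with $A,B\in\O$. Here $\bar A=\sum\bar g_rz^r$ is a Laurent polynomial of degree $r_a$ and order $r_d+1-Q$, and $\bar B$ is a rational function of degree at most $r_c$. Since
$$
W'^{\,Q}/W=z^{2Q-2-r_c-r_d}(1-z)^{r_c+r_d-r_a-r_b-2Q+2},
$$
we find $\deg H=r_a-r_b$ and $\ord_{z=0}H=r_d-r_c$. With \eqref{order}, this proves (a).

\medskip
{\it 4. The determinant.} By \eqref{rows} the matrix $\Phi\Pi^{-1}$ has entries in $\O$. Moreover $\det\Phi=\delta\,W/W'^\phi$ with $\delta\in\Q_p$. It remains to see that $\ord_p\delta=1$.

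Let $c\ne d$. There are solutions $y_c=z^{1-c}(1+\cdots)$ and $y_d=z^{1-d}(1+\cdots)$, with Wronskian $(c-d)W$, and likewise $y'_c,y'_d$. Comparing the coefficients of $z^{1-c}$ and $z^{1-d}$ we get
$$
Ty_c'=g_{r_0}(1-c')\,y_c,\qquad Ty_d'=g_{r_d+1-Q}(1-d')\,y_d .
$$
The second constant is a unit. So, up to a unit, $\delta=g_{r_0}(1-c')(c-d)/(c'-d')$. If $r_c=r_d$, then $Q=p$ by \eqref{cd}, $g_{r_0}$ is a unit, and $c-d=p(c'-d')$. If $r_c<r_d$, then $g_{r_0}(1-c')$ is a unit times $p(d'-c')$ by \eqref{gr}, and $c-d\equiv r_d-r_c\pmod p$ is a unit by \eqref{order} or \eqref{cd}. In both cases $\ord_p\delta=1$.

If $c=d$, then $c'=d'$ and $r_c=r_d$, so $Q=p$. Now (c) holds with $\lambda=g_{r_0}(1-c')$, and $\delta=p\lambda^2$.
\end{proof}

From now on $L_j=L_{\qa_j}$, and $T_j:V(L_{j+1})\to V(L_j)$ is the Frobenius map of degree $Q_j$ given by Proposition \ref{exist}.

\subsection{A matrix Dieudonn\'e--Dwork lemma}
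The classical lemma \cite[p.~54]{DGS} says that for $D\in z\Q_p[[z]]$,
\begin{equation}\label{DD}
\exp D\in\Z_p[[z]]\iff pD(z)-D(z^p)\in p\Z_p[[z]].
\end{equation}
The following analogue for $\ell$ is modelled on Honda's types \cite{Ho70} and on Faltings' description of versal deformations \cite{Fa}. Fix $Q$ and $C$ as in \eqref{C}. Let $\mathcal G$ be the group $\one+t\,\Mat_2(\Z_p[[t]])$. We say that $Y\in\one+t\,\Mat_2(\Q_p[[t]])$ has {\it type} $(Q,C)$ if
$$
U_Y:=Y(t)\,C\,Y(t^Q)^{-1}C^{-1}\in\mathcal G .
$$
The matrix $E$ has this type, since $U_E$ is the first factor in its definition.

\begin{lemm}\label{normal}
The matrices of type $(Q,C)$ are exactly the matrices $\Lambda\,E(s)$ with $s\in t\Z_p[[t]]$ and $\Lambda\in\mathcal G$ lower triangular. For such a matrix $Y$, the entries of $\frac{dY}{dt}Y^{-1}$ are in $\Z_p[[t]]$.
\end{lemm}
\begin{proof}
Let $Y$ have type $(Q,C)$, and put $U=U_Y$ and $M=\frac{dY}{dt}Y^{-1}$. Then
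$$
M=\tfrac{dU}{dt}U^{-1}+Qt^{Q-1}\,UC\,M(t^Q)\,C^{-1}U^{-1}.
$$
As $QC^{-1}$ is integral, induction on the order in $t$ shows that $M$ is integral. Hence so are all $\frac{d^iY}{dt^i}Y^{-1}$. Since $p^i/i!\in p\Z_p$ for $i\ge1$, Taylor's formula gives $Y(s_1)Y(s_2)^{-1}\equiv\one\pmod p$ whenever $s_1,s_2\in t\Z_p[[t]]$ are congruent modulo $p$. Now
$$
U_{\Lambda Y(s)}=\Lambda\,U(s)\;C\,\big\{Y(s^Q)\,Y(s(t^Q))^{-1}\Lambda(t^Q)^{-1}\big\}\,C^{-1}.
$$
The matrix in braces lies in $\mathcal G$, and its upper right entry is divisible by $p$. As $C\in\GL_2(\Z_p)\Pi$, it follows that $\Lambda Y(s)$ has type $(Q,C)$. This applies in particular to $\Lambda E(s)$.

Conversely, suppose that $Z=\Lambda E(s)$ satisfies $Y-Z\equiv Gt^n\pmod{t^{n+1}}$ for a constant matrix $G$. For $n=1$ we can take $\Lambda=\one$ and $s=0$. Since $Qn>n$, we have $U_Y-U_Z\equiv Gt^n\pmod{t^{n+1}}$, so $G$ is integral. Add $G_{12}t^n$ to $s$, and add the other three entries of $Gt^n$ to $\Lambda$. Then $Z$ agrees with $Y$ modulo $t^{n+1}$. We conclude by passing to the limit.
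\end{proof}

Types are related to Frobenius maps as follows. Let $m<\infty$ and $p\nmid N$. Suppose that the first row of $Y\in\one+t\,\Mat_2(\Q_p[[t]])$ is a basis of some $V(L)$, and that the second row is its derivative in $t$. Let $T$ be the automorphism of $V(L)$ given in this basis by a matrix $C\in\GL_2(\Q_p)$. Since $\theta=\frac tm\frac d{dt}$ and $t/m\in\O^\times$,
\begin{equation}\label{link}
T\text{ is a Frobenius map of degree }Q\iff Y(t)\,C\,Y(t^Q)^{-1}\in\GL_2(\Z_p[[t]])\,\Pi .
\end{equation}
For $C$ as in \eqref{C}, the right side says that $Y$ has type $(Q,C)$.

\section{Proofs}\label{proofs}
\subsection{Proof of Theorem \ref{main}: sufficiency}
Assume $p\nmid N$ and \eqref{star}. By Lemma \ref{angles}, $Q_0=p^f$, and $L_1$ and $L_0$ have the same exponent differences up to sign at $0,1,\infty$. Hence
\begin{equation}\label{euler}
V(L_1)=z^\mu(1-z)^{\mu'}V(L_0),\qquad \mu,\mu'\in\tfrac1N\Z .
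\end{equation}

Let $m<\infty$. Multiplication by $z^\mu(1-z)^{\mu'}$, followed by $T_0$, is a Frobenius map $T$ of $V(L_0)$ to itself. By Proposition \ref{exist}(b), its matrix $C$ in the basis $F,Fw$ is diagonal or antidiagonal. Let $Y$ be the matrix whose rows are $(F,Fw)$ and its derivative in $t$. Setting $t=0$ in \eqref{link} gives $C\in\GL_2(\Z_p)\Pi$. After multiplying $T$ by a unit, $C$ has the form \eqref{C}, and $Y$ has type $(p^f,C)$. Lemma \ref{normal} gives $Y=\Lambda E(s)$. Taking the quotient of the entries of the first row, we get $w=\ell(s)$, so $q=s\in\Z_p[[t]]$.

Let $m=\infty$. The space $V(L_j)$ has a basis $F_j$, $F_jw_j$, where
$$
F_j=\sum_n\binom{-a_j}n\binom{-b_j}nz^n\in1+z\Z_p[[z]],\qquad w_j=\log z+D_j,\quad D_j\in z\Q[[z]].
$$
The Wronskian gives
\begin{equation}\label{wronsk}
\theta w_j=1+\theta D_j=(1-z)^{-a_j-b_j}F_j^{-2}.
\end{equation}
By Proposition \ref{exist}(c), $T_jF_{j+1}=\lambda F_j$ and
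$$
\lambda F_j\,(pw_j+{\rm const})=T_j(F_{j+1}w_{j+1})=\lambda F_j\,w_{j+1}^\phi+pB\,(F_{j+1}\theta w_{j+1})^\phi .
$$
This recovers Dwork's congruence, for every $p\nmid N$:
\begin{equation}\label{dwcong}
pD_j(z)\equiv D_{j+1}(z^p)\pmod{p\Z_p[[z]]}.
\end{equation}
By \eqref{euler} we have $D_1=D_0$, so $q\in\Z_p[[z]]$ by \eqref{DD}.

\subsection{Proof of Theorem \ref{main}: necessity}\label{nec}
For $L=\theta^2+P\theta+R$, the expression $S(L)=P^2+2\theta P-4R$ does not change when all solutions are multiplied by a common factor. A direct computation gives
\begin{equation}\label{S}
(1-z)^2S(L_\qa)=\gamma^2+(\alpha^2-\beta^2-\gamma^2-1)z+\beta^2z^2 .
\end{equation}

\begin{lemm}\label{good}
Suppose $m=\infty$ or $p\nmid m$. Let $y\in1+t\Q_p[[t]]$ converge for $|t|_p<1$. Assume that $y$ and $yw$ are solutions of $\tilde L=\theta^2+P\theta+R$ with $P,R\in\Z_p[[t]]$, and that $y^2\theta w$ is a unit of $\Z_p[[t]][1/t]$. Then $p\nmid N$, and multiplication by $F/y$ is an equivalence $V(\tilde L)\to V(L_0)$.
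\end{lemm}
\begin{proof}
We have $S(L_0)=S(\tilde L)\in\Z_p[[t]]$. By \eqref{S} all $1/m_i$ lie in $\Z_p$. This gives $p\nmid N$, unless $p=2$ and $2a,2b$ are both $2$-adic units. In that case the coefficient $P_0=(c-1-(a+b)z)/(1-z)$ of $L_0$ is integral, and $-4R_0=4abz/(1-z)\equiv z/(1-z)\pmod2$. So $z/(1-z)\equiv(P-P_0)^2$ in $\Ff_2[[t]]$, which is impossible because $z$ has odd order in $t$.

Thus $a,b,c\in\Z_p\cap\Q$. Since $\ord_p((c)_n/n!)=O(\log n)$, the series $F$ converges for $|t|_p<1$. Now $(F/y)^2$ is a quotient of Wronskians, and so lies in $1+t\Z_p[[t]]$. Hence $F$ and $y$ have the same zeros in the open unit disc, and $F/y$ is analytic without zeros there. It follows that $F/y\in1+t\Z_p[[t]]$.
\end{proof}

Assume now that $J$ is $p$-integral.

\medskip
{\it 1. We have $p\nmid N$, and $V(L_0)$ has a Frobenius map to itself.} If $m=\infty$, put $Q=p$. Then $\theta w=\theta q/q$ is a unit, so Lemma \ref{good} applies with $y=1$. By \eqref{DD}, the example \eqref{example} applies with $v=v'=w$.

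Let $m<\infty$. Put $\epsilon=1$ if $C$ is diagonal and $\epsilon=-1$ otherwise. The first non-integral coefficient of $\ell$ has index $Q$ in the first case and $Q+2$ in the second. The same is true of $w=\ell(q)\in t\Q[[t^m]]$. Hence
\begin{equation}\label{eps}
Q\equiv\epsilon\pmod m,
\end{equation}
and in particular $p\nmid m$. Let $(y,yw)$ be the first row of $Z=E(q)$, and let $M=\frac{dZ}{dt}Z^{-1}$. The matrix whose rows are $(y,yw)$ and its derivative in $t$ is
$$
Y=\mat10{M_{11}}{M_{12}}Z,\qquad M_{11}(0)=0,\quad M_{12}(0)=1 .
$$
By Lemma \ref{normal}, $Y$ has type $(Q,C)$ and $\frac{dY}{dt}Y^{-1}$ is integral. Also $\det Y=M_{12}$ is a unit, and the product $E$ converges on the open unit disc. So Lemma \ref{good} applies, and \eqref{link} gives a Frobenius map of degree $Q$.

\medskip
{\it 2. The type $(m_2,m_1,m_3)$ also has a $p$-integral Hauptmodul.} This Hauptmodul is $1-J$, so $z$ is replaced by $\tilde z=z/(z-1)$. At a cusp, $\tilde q=-q$ and the claim is clear.

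At an elliptic vertex choose $\zeta$ with $\zeta^m=-1$, taking $\zeta=-1$ for odd $m$. Then
\begin{equation}\label{swap}
\tilde t=\zeta t\,(1-t^m)^{-1/m},\qquad\tilde w=\zeta w .
\end{equation}
By \eqref{eps}, $\ell(s)\in s\Q_p[[s^m]]$. Hence $q\in t\Z_p[[t^m]]$ and $\zeta q\in\Z_p[[\tilde t\,]]$. We have $\tilde w=\tilde\ell(\zeta q)$ with $\tilde\ell(s)=\zeta\ell(s/\zeta)$. This is the quotient attached to the matrix $G^{-1}E(s/\zeta)G$, where $G=\diag(1,\zeta)$. For odd $p$, comparing factors shows that this matrix is $E(s)$ with $\varpi$ replaced by $\zeta^{Q-\epsilon}\varpi=\pm\varpi$. For $p=2$ we have $\zeta=-1$ and $G^{-1}CG=\pm C$, so the matrix has type $(Q,C)$, and Lemma \ref{normal} applies. This proves the claim.

\medskip
{\it 3. The case $Q\ge4$.} Compare the chain $(L_j,T_j)$ with the constant chain given by Step 1. By Corollary \ref{chains}, $Q_j=Q$ for all $j$, the invariant $H(T_j)$ does not depend on $j$, and $L_1$ is equivalent to $L_0$. We apply Proposition \ref{exist}(a), and by Step 2 we can do the same after exchanging $m_1$ and $m_2$. We find that
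\begin{equation}\label{const}
|Q\alpha_{j+1}-\alpha_j|,\quad|Q\beta_{j+1}-\beta_j|,\quad|Q\gamma_{j+1}-\gamma_j|\quad\text{do not depend on }j .
\end{equation}
If $Q\ge4$, Lemmas \ref{digits} and \ref{angles} give \eqref{star}.

\medskip
{\it 4. The case $Q=3$.} Here \eqref{const} is not enough, since it holds for the type $(2,5,\infty)$. By \eqref{eps}, $m\in\{2,4,\infty\}$. So $m\gamma_1$ is odd if $m$ is finite, and Lemma \ref{digits} gives $|\gamma_1|=\gamma_0$. We will show that
\begin{equation}\label{nine}
\beta_{j+1}^2\equiv\beta_j^2\pmod9 .
\end{equation}
As $2^2\not\equiv1\pmod 9$, Lemma \ref{digits} then gives $|\beta_1|=\beta_0$. By Step 2 also $|\alpha_1|=\alpha_0$, and \eqref{star} follows from Lemma \ref{angles}.

Corollary \ref{chains}, applied to the shifted chain, gives equivalences $X_j:V(L_{j+1})\to V(L_j)$ with $X_jT_{j+1}=T_jX_{j+1}$. Let $(u_j,pv_j)$ and $(A_j,pB_j)$ be the first rows of the matrices of $X_j$ and $T_j$. Comparing first rows with the help of \eqref{rows}, we get
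$$
\bar u_j\bar A_{j+1}=\bar A_j\bar u_{j+1}^3,\qquad
\bar u_j\bar B_{j+1}=\bar A_j\bar v_{j+1}^3+\bar B_j\bar u_{j+1}^3 .
$$
So $\xi_j=\bar v_j/\bar u_j$ satisfies
$$
\xi_{j+1}^3=\bar B_{j+1}/\bar A_{j+1}-\bar B_j/\bar A_j .
$$
By Proposition \ref{exist}(a) the right side is a rational function of degree less than $3$. It is killed by $\theta$, so it is a cube in $\Ff_3(z)$. Thus, for $j\ge1$, the function $\xi=\xi_j$ is rational and finite at $z=\infty$.

Modulo $9$, the map $X_j$ is $y\mapsto y+3\xi\,\theta y$ followed by multiplication by $u_j$. The first operation adds $3(\xi\theta P+P\theta\xi-\theta^2\xi)$ to $P$ and $3(\xi\theta R+2R\theta\xi)$ to $R$. The second does not change $S$. With $S_j=S(L_j)$ we get
$$
S_j-S_{j+1}\equiv3\,\big(\xi\,\theta S_{j+1}+2S_{j+1}\,\theta\xi-2\theta^3\xi\big)\pmod9 .
$$
The expression in parentheses is a rational function over $\Ff_3$ which vanishes at $\infty$, because $\xi$ and $\bar S_{j+1}$ are finite there. By \eqref{S} this proves \eqref{nine} for $j\ge1$, and by periodicity for all $j$.

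\medskip
{\it 5. The case $Q=2$.} With the notation of \eqref{order}, the three numbers in \eqref{const} are $|r_c+r_d-r_a-r_b-1|$, $r_b-r_a$ and $r_d-r_c$. Since $r_d\le r_a+1$, two of them vanish. A periodic sequence which is halved at each step is zero, so two of the $m_i$ are infinite. It suffices to show that the third is $3$, for then $K=\Q$. If $m<\infty$ this follows from \eqref{eps}. Otherwise, by Step 2, we may assume $m_1=m_3=\infty$, so that $b_j=1-a_j$.

By \eqref{DD} and \eqref{dwcong}, integrality of $\exp D_j$ implies $D_{j+1}\equiv D_j\pmod{2}$, and hence integrality of $\exp D_{j+1}$. So all $D_j$ are congruent modulo $2$, and the coefficient of $z^4$ in \eqref{wronsk} is independent of $j$ modulo $8$. We compute this coefficient.

Put $\varepsilon_j=2a_{j+1}-a_j\in\{0,1\}$. Then $-a_j=\sum_i\varepsilon_{j+i}2^i$, and $-b_j$ has the complementary digits. By Kummer's theorem, the valuation of $\binom{-a_j}n\binom{-b_j}n$ is the total number of borrows when $n$ is subtracted from $-a_j$ and from $-b_j$. Each digit $1$ of $n$ causes at least one borrow. For $n=2^i$ there is exactly one if and only if $\varepsilon_{j+i}\ne\varepsilon_{j+i+1}$. Hence $F_j=1+2h$ with
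$$
h\equiv\sum_{i\ge0}(\varepsilon_{j+i}+\varepsilon_{j+i+1})z^{2^i}\pmod2,\qquad F_j^{-2}\equiv1+4(h+h^2)\pmod8 .
$$
The coefficient of $z^4$ in $(1-z)^{-1}F_j^{-2}$ is therefore $1+4(\varepsilon_{j+2}+\varepsilon_{j+3})$ modulo $8$. So the periodic sequence $(\varepsilon_j)$ is constant or alternating. Since $\frac12\le a_0<1$, this forces $a_0=\frac23$, that is, $m_2=3$.

\medskip
In all cases \eqref{star} holds, and $Q=Q_0=p^f$ by Lemma \ref{angles}. This completes the proof of Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cusp}}
If $m_3=\infty$, then $\Delta=(c_1+c_2)^2$ is totally positive, so \eqref{star} means $\sigma_p=1$. For odd $p\nmid N$ this says that $\cos(p\pi/m_i)=\pm c_i$, with one sign for both $i=1,2$. The two signs give the two alternatives in \eqref{cong}. If $m_2=\infty$, only the sign $+$ is possible. Conversely, an odd prime satisfying the stated congruences does not divide $N$.

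Finally, $N$ is odd only for the types $(n,\infty,\infty)$ with $n$ odd. There $K=\Q(\cos\frac{2\pi}n)$, and $\sigma_2=1$ only for $n=3$.

\subsection{Proof of Corollary \ref{arith}}
By Dirichlet's theorem every element of $\Gal(K/\Q)$ equals $\sigma_p$ for infinitely many $p$. So \eqref{star} holds for almost all $p$ if and only if $\sigma(\Delta)<0$ for every $\sigma\ne1$. By \cite[Theorem 1]{Ta} this condition is equivalent to the arithmeticity of $\Gamma$. (For a group with a cusp it is stated there in the equivalent form $K=\Q$.) The $85$ types which satisfy it are listed in the same paper.

\subsection{Proof of Theorem \ref{add}}\label{pfadd}
We use standard facts on formal groups, for which see \cite{Haz}. Assume the three conditions. By Theorem \ref{main}, $w=\ell(q)$ with $q\in t+t^2\Z_p[[t]]$ and $Q=p^f$. Since $m\ge3$, \eqref{eps} shows that $C$ is diagonal. So $\ell$, and hence $w$, is the logarithm of a formal group of height $f$ over $\Z_p$.

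Conversely, let $\F$ have coefficients in $\Z_p$. Then $dw/dt\in1+t\Z_p[[t]]$. By Lemma \ref{good} with $y=1$, we have $p\nmid N$, and $L_0$ is equivalent to the operator with solutions $1,w$. By Taylor's formula, $w(s_1)\equiv w(s_2)\pmod p$ whenever $s_1\equiv s_2\pmod p$ in $t\Z_p[[t]]$. Let $[p]=w^{-1}(pw)\in t\Z_p[[t^m]]$.

We first show that $w\notin\Z_p[[t]]$. Otherwise $V(L_0)$ has a basis with $(\vec y_1,\vec y_2)\in\GL_2(\O)$. The corresponding matrix $Y$ of the preimage of this basis under $T_0$ satisfies $\Pi Y\in\GL_2(\O)$. Then the first row of $Y$ is integral, and so is its derivative, the second row. Thus $p$ divides $\det\Pi Y$, a contradiction.

It follows that $[p]\not\equiv0\pmod p$. So $[p](t)\equiv\eta(t^Q)\pmod p$, where $Q>1$ is a power of $p$ and $\eta\in t\Z_p[[t]]$ reduces to an automorphism of $\bar\F$. Clearly $Q\equiv1\pmod m$. Let $v_j=w\circ\eta^{\circ j}$. Then
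$$
pv_j=w\circ[p]\circ\eta^{\circ j}\equiv v_{j+1}(t^Q)\pmod p .
$$
Moreover $\overline{dv_j}$ is a nonzero constant multiple of the invariant differential $\overline{dw}$. By \eqref{example}, the operators with solutions $1,v_j$ form a chain of constant degree $Q$ and constant Hasse invariant. By Corollary \ref{chains} the same is true of $(L_j,T_j)$. By \eqref{swap} the addition law of $(m_2,m_1,m_3)$ is isomorphic to $\F$ over $\Z_p[\zeta]$, so it is integral too. Hence \eqref{const} holds, and for $Q\ge4$ we get \eqref{star} as before.

If $Q\le3$, then $Q=p$ and $\bar\F$ has height one. Its endomorphism ring is then $\Z_p$, so $t^p\equiv[\varpi](t)\pmod p$ for some $\varpi\in p\Z_p^\times$. Thus $\varpi w\equiv w(t^p)\pmod p$, which says that $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ has type $(p,\diag(1,\varpi))$. By Lemma \ref{normal}, $J$ is $p$-integral, and Theorem \ref{main} gives \eqref{star}.

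In both cases $p^f=Q_0=Q\equiv1\pmod m$.

\subsection{Proof of Theorem \ref{scaled}}
Suppose that $J(\kappa q)$ has bounded coefficients, so that $qJ(q)$ converges for $|q|_p<|\kappa|_p$. We claim that it has no zero there. With a dot for $q\frac d{dq}$, the Schwarzian equation \cite[Theorem 1]{DGMS} reads
$$
3\ddot J^2-2\dot J\dddot J=\dot J^4\Big(\frac{1-m_2^{-2}}{J^2}+\frac{1-m_1^{-2}}{(J-1)^2}+\frac{m_1^{-2}+m_2^{-2}-1}{J(J-1)}\Big).
$$
Comparing leading terms, we see that every zero of $J$ has order $m_2$ and every zero of $J-1$ has order $m_1$. If there are zeros, let $r<1$ be their least absolute value, and let $n$ be the number of zeros of $qJ$ in $|q|_p\le r$, counted with multiplicity. On this disc the dominant terms of $qJ$ have absolute value $1$, and the last one has degree $n$. So $q(J-1)$ has $n$ zeros in the disc, and $q\dot J$ has at most $n$. But $\dot J$ has at least $n(2-1/m_1-1/m_2)>n$ zeros. This proves the claim.

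Boundedness is thus equivalent to $\kappa qJ(\kappa q)\in\Z_p[[q]]$, that is, to $\exp D(\kappa z)\in\Z_p[[z]]$. For $p\nmid\kappa$ we are done by Corollary \ref{cusp}.

Let $p\mid\kappa$ and $e_i=\ord_pm_i$. As in Step 2 of \S\ref{nec} we may assume $e_1\le e_2$. Put
$$
\lambda=\max(0,-\ord_pa)+\max(0,-\ord_pb),\qquad k=\ord_p\kappa-\lambda .
$$
The $n$-th coefficient of $F$ has valuation at least $-n\lambda-2\,\ord_pn!$, with equality if $a,b\notin\Z_p$. The same lower bound holds for $(1-z)^{-a-b}$.

In case (ii) we have $\lambda\le2e_2$ and $k\ge2$. In case (iii), either $e_1\ge2$ and $\lambda\le2e_2+2$, or $e_1=e_2=1$ and $\lambda\le2$; so $k\ge3$. In both cases $k\ge3/(p-1)$. By the identity \eqref{wronsk}, the $n$-th coefficient of $\theta D$ has valuation at least $-n\lambda-2n/(p-1)$. So that of $D(\kappa z)$ has valuation at least $n/(p-1)-\ord_pn\ge1/(p-1)$, and $\exp D(\kappa z)$ is integral.

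In the remaining cases $a,b\notin\Z_p$ and $(1-\kappa z)^{a+b}$ is integral. If $\exp D(\kappa z)$ were integral, then by \eqref{wronsk} so would be $F(\kappa z)^2$. The $n$-th coefficient of $F(\kappa z)$ has valuation $nk-2\,\ord_pn!$, and we find in $F(\kappa z)^2$ the following non-integral terms.
\begin{itemize}
\item If $p$ is odd and $e_1=0$, then $k=0$ and the coefficient of $z^p$ has valuation $-2$.
\item If $p=2$ and $e_1=0$, then $k=-1$ and the coefficient of $z^2$ has valuation $-3$.
\item If $p=2$ and $1=e_1<e_2$, then $k=1$ and the coefficient of $z^4$ has valuation $-1$.
\end{itemize}
This completes the proof.

\subsection{Final remarks}
The length of the period of $(|\alpha_j|,|\beta_j|,|\gamma_j|)$ governs the whole argument, and $J$ is $p$-integral when this length is one. The interlaced conjugates are absorbed into a single Frobenius map without any further power of $p$ in its determinant. A group with a cusp has no such conjugates, which is why only split primes appear in Corollary \ref{cusp}. The functions $H(T_j)$ should be compared with the partial Hasse invariants of curves in Hilbert modular varieties studied by Bogo and Li \cite{BL}.

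For $p\mid N$ the question depends on the scaling of the coordinate. Theorem \ref{main} treats the normalization $q=t+\cdots$, and Theorem \ref{scaled} treats that of \cite{MS}. We have not studied rescaled coordinates at an elliptic vertex for these primes. There one should meet the $p$-adic triangle groups of \cite{An}.

\end{document}
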